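\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\join}{\bigvee}
\newcommand{\meet}{\bigwedge}
\newcommand{\sub}{\subseteq}
\newcommand{\lo}{^{\triangledown}}
\newcommand{\up}{^{\vartriangle}}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A direct proof of canonicity for definable operators over polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine's canonicity theorem for modal logic was extended by Goldblatt to lattices with operators: if a class of polarity-based structures is closed under ultraproducts, and its stable set lattices carry first-order definable complete normal operators and dual operators, then the variety generated by these algebras is closed under canonical extensions. We give a short direct proof of this result. It rests on one lemma, which extends certain homomorphisms from an algebra to its canonical extension, and which applies both to surjections and to valuations in saturated structures. MacNeille completions, Boolean products and morphisms of polarities are not needed.
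\end{abstract}

\section{Introduction}

Fine \cite{fine} showed that the modal logic of an elementary class of Kripke frames is always canonical. In algebraic terms this is a statement about the canonical extensions of J\'onsson and Tarski \cite{jt}, and Goldblatt \cite{g89} proved it in that form for all Boolean algebras with operators: the complex algebras of an ultraproduct-closed class of relational structures generate a variety that contains the canonical extension of each of its members.

When the distributive law is dropped, frames give way to \emph{polarities} $P=(X,Y,R)$, and the powerset of a frame to the lattice $P^+$ of \emph{stable} subsets of $X$. Canonical extensions for this setting are due to Gehrke and Harding \cite{gh}. Goldblatt carried Fine's theorem over to stable set lattices in \cite{g18}, and then in \cite{source} to stable set lattices equipped with first-order definable operators and dual operators. Our purpose is to give a simpler proof of the latter result, \cite[Theorem 5.1]{source}.

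The original proof verifies the four axioms of a `canonicity framework', from which a theorem of \cite{g18} deduces the conclusion. The verification draws on
\begin{itemize}
\item the preservation of injections and surjections by canonical extensions \cite{gh};
\item an embedding of ultraproducts of stable set lattices, which for an ultrapower is shown to be a MacNeille completion, operators included \cite{g18,source};
\item the theorem of Gehrke, Harding and Venema \cite{ghv} that a canonical extension embeds in the MacNeille completion of a saturated extension;
\item a decomposition of the canonical extension of a direct product, coming from the theory of Boolean products \cite{gh,gj,g18}.
\end{itemize}
Another way to relate canonical extensions to ultrapowers of polarities is found in \cite{g19} and \cite{cpt}, where it is built on a duality theory for morphisms of polarities.

We assume none of these results. Instead we isolate a condition, \emph{tightness}, under which a homomorphism $h\colon\A\to\C$ into a complete algebra extends to the canonical extension $\A^\sigma$. A single chain of equivalences, together with its dual, shows that the extension preserves all joins, all meets and all the additional operations. Surjections are tight, which takes care of homomorphic images. Homomorphisms into $P^+$ are tight when they make $P$ a saturated model, and first-order compactness supplies enough of these to take care of subalgebras and products at once. What we quote is the construction of canonical extensions, the $\mathbf{HSP}$ theorem, and textbook facts about ultraproducts, all of which the original proof also needs.

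Several of the ideas have earlier sources. Forming an ultraproduct of models and then saturating it is Fine's own method; see the account in \cite[Section 3]{g16}. Defining a map on $\A^\sigma$ from below and from above, and using saturation to make the two definitions agree, comes from \cite{ghv}. The first-order relations by which we describe an operator are those used in \cite{g19}, and the saturation argument applied to them is of the same kind as the one there. For distributive lattices, an extension property like ours is a known universal property of $\A^\sigma$ \cite[Section 2]{coumans}. What is added here is the extension lemma for tight homomorphisms of arbitrary lattices with operators, and the resulting short route to the theorem.

Section 2 recalls canonical extensions and proves the extension lemma. Section 3 sets out polarities and definable operations. Section 4 applies the lemma to saturated models, and Section 5 draws the conclusion.

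\section{Extending homomorphisms}

Lattices are bounded and homomorphisms respect the bounds. Filters and ideals are non-empty but may be improper. Fix a set $\Omega$ of finitary operation symbols, partitioned into sets $\Lambda$ and $\Upsilon$. An \emph{$\Omega$-lattice} is a lattice with an operation for each symbol of $\Omega$, and we use the same letter for the symbol and the operation.

An operation is a \emph{normal operator} if it preserves finite joins in each coordinate, and a \emph{complete normal operator} if it preserves all joins in each coordinate. The empty join is included in both cases. \emph{Dual} operators are defined in the same way with meets. Call an $\Omega$-lattice \emph{normal} if the symbols of $\Lambda$ denote normal operators and those of $\Upsilon$ denote normal dual operators. This is an equational condition, and it makes all the operations isotone. Call it \emph{$\Omega$-complete} if, further, the lattice is complete and these operators and dual operators are complete.

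Tuples are treated coordinatewise. Thus if $\vec Z=(Z_0,\dots,Z_{n-1})$ is a tuple of sets, then $\vec a\in\vec Z$ means that $a_i\in Z_i$ for all $i<n$, and $\join\vec Z$ is the tuple of joins $\join Z_i$. For an $n$-ary operation $f$ we put $f[\vec Z]=\{f(\vec a):\vec a\in\vec Z\}$. In an $\Omega$-complete algebra,
\begin{equation}\label{complete}\textstyle
f(\join\vec Z)=\join f[\vec Z]\quad(f\in\Lambda),\qquad
g(\meet\vec Z)=\meet g[\vec Z]\quad(g\in\Upsilon).
\end{equation}

Let $\A$ be a normal $\Omega$-lattice, and let $F$ and $I$ range over its filters and ideals respectively. The \emph{canonical extension} $\A^\sigma$ is based on a complete lattice that has $\A$ as a sublattice and has the following two properties.
\begin{description}
\item[Density:] each $u\in\A^\sigma$ is the join of the elements $\meet F$ below it, and the meet of the elements $\join I$ above it.
\item[Compactness:] $\meet F\le\join I$ iff $F\cap I\ne\emptyset$.
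\end{description}
In $\A^\sigma$ the symbols $f\in\Lambda$ and $g\in\Upsilon$ denote the operations
\begin{equation}\label{ext}\textstyle
f\lo(\vec u)=\join\{\meet f[\vec F]:\meet\vec F\le\vec u\},\qquad
g\up(\vec u)=\meet\{\join g[\vec I]:\vec u\le\join\vec I\}.
\end{equation}
This is the definition used in \cite{source}, with closed and open elements written as $\meet F$ and $\join I$. We take from \cite[Sections 2 and 4]{gh} that $\A^\sigma$ exists, is unique up to isomorphism, is $\Omega$-complete, and has $\A$ as a subalgebra. Since $f$ is isotone, the upward closure of $f[\vec F]$ is a filter, so compactness gives
\begin{equation}\label{compact}\textstyle
\meet f[\vec F]\le\join I\quad\text{iff}\quad f[\vec F]\cap I\ne\emptyset.
\end{equation}

It is convenient to assume that \emph{each of $\Lambda$ and $\Upsilon$ contains a symbol for the identity function}. Nothing is lost by adding such symbols. The identity is both a complete normal operator and a complete normal dual operator, and by density \eqref{ext} extends it to the identity on $\A^\sigma$.

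Let $h\colon\A\to\C$ be a homomorphism from a normal $\Omega$-lattice to an $\Omega$-complete one. We say that $h$ is \emph{tight} if $\C$ has a meet-dense subset $M$ and a join-dense subset $J$ such that the following hold for all tuples $\vec F$ of filters and $\vec I$ of ideals of $\A$.
\begin{enumerate}[({T}1)]
\item If $f\in\Lambda$, $m\in M$ and $f(\meet h[\vec F])\le m$, then $f(h\vec a)\le m$ for some $\vec a\in\vec F$.
\item If $g\in\Upsilon$, $j\in J$ and $j\le g(\join h[\vec I])$, then $j\le g(h\vec a)$ for some $\vec a\in\vec I$.
\end{enumerate}
The converse implications always hold, by isotonicity.

\begin{lemma}\label{extension}
A tight homomorphism $h\colon\A\to\C$ extends to a homomorphism $\A^\sigma\to\C$ of $\Omega$-lattices that preserves all joins and meets.
\end{lemma}

\begin{proof}
For $u\in\A^\sigma$ define
\[\textstyle
\eta(u)=\join\{\meet h[F]:\meet F\le u\},\qquad
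\eta'(u)=\meet\{\join h[I]:u\le\join I\}.
\]
For $m\in M$ let $I_m$ be the ideal $\{a\in\A:ha\le m\}$. Take $f\in\Lambda$ and a tuple $\vec u$ from $\A^\sigma$, and let $\vec F$ range over the tuples of filters with $\meet\vec F\le\vec u$. Then
\begin{align*}
f(\eta\vec u)\le m
&\iff \textstyle f(\meet h[\vec F])\le m\text{ for all }\vec F &&\text{by \eqref{complete}}\\
&\iff f[\vec F]\cap I_m\ne\emptyset\text{ for all }\vec F &&\text{by (T1)}\\
&\iff \textstyle \meet f[\vec F]\le\join I_m\text{ for all }\vec F &&\text{by \eqref{compact}}\\
&\iff \textstyle f\lo(\vec u)\le\join I_m &&\text{by \eqref{ext}.}
\end{align*}
When $f$ is the identity, this says that
\begin{equation}\label{adjoint}\textstyle
\eta(u)\le m\iff u\le\join I_m.
\end{equation}
Now an element of $\C$ is determined by the members of $M$ above it. So we can read off three equations:
\[\textstyle
\eta(a)=ha,\qquad \eta(\join Z)=\join\eta[Z],\qquad \eta(f\lo(\vec u))=f(\eta\vec u),
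\]
for $a\in\A$ and $Z\sub\A^\sigma$. Indeed, the two sides lie below $m$ exactly when, respectively, $a\in I_m$, $\join Z\le\join I_m$, and $f\lo(\vec u)\le\join I_m$. Dually, by (T2), $\eta'$ preserves all meets and the operations of $\Upsilon$.

It remains to see that $\eta=\eta'$. If $\meet F\le u\le\join I$, then there is some $a\in F\cap I$, and $\meet h[F]\le ha\le\join h[I]$. Hence $\eta(u)\le\eta'(u)$. Conversely, if $\eta(u)\le m\in M$, then $u\le\join I_m$ by \eqref{adjoint}, so $\eta'(u)\le\join h[I_m]\le m$. Hence $\eta'(u)\le\eta(u)$.
\end{proof}

As a first application we recover the case of \cite[Theorem 5.4]{gh} that we need.

\begin{corollary}\label{images}
If $\LL$ is a homomorphic image of a normal $\Omega$-lattice $\A$, then $\LL^\sigma$ is a homomorphic image of $\A^\sigma$.
\end{corollary}

\begin{proof}
Let $h$ map $\A$ onto $\LL$, and regard it as a map into $\LL^\sigma$. Let $M$ consist of the joins of ideals of $\LL$, and $J$ of the meets of filters. Being surjective, $h$ takes filters to filters. So if $f\lo(\meet h[\vec F])\le\join I$ for an ideal $I$ of $\LL$, then $\meet f[h[\vec F]]\le\join I$ by \eqref{ext}, and $f(h\vec a)\in I$ for some $\vec a\in\vec F$ by \eqref{compact}. This proves (T1), and (T2) is dual. The extension given by Lemma \ref{extension} has an image that includes $\LL$ and is closed under all joins and meets. By density that image is $\LL^\sigma$.
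\end{proof}

\section{Stable sets and first-order definability}

A \emph{polarity} $P=(X,Y,R)$ consists of two sets and a relation $R\sub X\times Y$. For $B\sub X$ and $D\sub Y$ put
\[
\rho B=\{y\in Y: xRy\text{ for all }x\in B\},\qquad
\lambda D=\{x\in X: xRy\text{ for all }y\in D\}.
\]
The sets $B$ with $B=\lambda\rho B$ are called \emph{stable}. They form a complete lattice $P^+$, in which meets are intersections and the join of a family is obtained by applying $\lambda\rho$ to its union. Points $x\in X$ and $y\in Y$ determine stable sets $j_x=\lambda\rho\{x\}$ and $m_y=\lambda\{y\}$. For stable $B$ we have $j_x\sub B$ iff $x\in B$, and $B\sub m_y$ iff $y\in\rho B$. Consequently
\begin{equation}\label{points}\textstyle
B=\join\{j_x:x\in B\}=\meet\{m_y:y\in\rho B\}.
\end{equation}

As in \cite{source}, we allow $P$ to carry further relations, and treat it as a structure with universe $X\cup Y$ for a first-order signature $\sL^*$ that includes symbols for $X$, $Y$ and $R$. Fix a family $\Phi=\{\varphi_f:f\in\Omega\}$ of formulas in one free variable, where for $n$-ary $f$ the formula $\varphi_f$ may use new unary predicates $S_0,\dots,S_{n-1}$ as well as $\sL^*$. It defines an operation on subsets of $X$ by
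\[
f(B_0,\dots,B_{n-1})=\{x\in X:\langle P,B_0,\dots,B_{n-1}\rangle\models\varphi_f[x]\}.
\]
The identity symbols are given the formula $S_0(v)$. If $P^+$ is closed under all these operations, then they make it an $\Omega$-lattice $P^+_\Omega$. For a class $\Sigma$ of polarity-based $\sL^*$-structures, $\Sigma_\Phi$ denotes the class of those $P\in\Sigma$ for which this closure holds.

If sets are defined by first-order formulas, then so are their images under $\rho$, $\lambda$ and the operations of $\Omega$, by formulas that do not depend on $P$. For the operations, substitute the given formulas for the predicates $S_i$ in $\varphi_f$. We use this in two ways.

First, $j_x$ and $m_y$ are uniformly definable from the parameters $x$ and $y$. Write $j_{\vec x}$ and $m_{\vec y}$ for the tuples of sets $j_{x_i}$ and $m_{y_i}$. Then
\begin{equation}\label{relations}
f(j_{\vec x})\not\sub m_y\qquad\text{and}\qquad j_x\not\sub g(m_{\vec y})
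\end{equation}
are first-order conditions on the points $\vec x,y$ and $x,\vec y$ respectively.

Second, let $\A$ be an $\Omega$-lattice and $h$ a function from $\A$ to subsets of $X$. View $(P,h)$ as the expansion of $P$ that has a unary predicate for $h(a)$, for each $a\in\A$. Then \emph{$h$ being a homomorphism into $P^+_\Omega$ is expressed by a set of first-order sentences}, namely those stating that
\begin{gather*}
h(a)=\lambda\rho\,h(a),\qquad h(0)=\lambda Y,\qquad h(1)=X,\qquad h(f(\vec a))=f(h\vec a),\\
h(a\land b)=h(a)\cap h(b),\qquad h(a\lor b)=\lambda\rho(h(a)\cup h(b)),
\end{gather*}
for all $a,b,\vec a$ from $\A$ and $f\in\Omega$.

\section{Saturated models}

A structure is \emph{$\omega$-saturated} if every set of formulas, in finitely many free variables and with finitely many parameters, that is finitely satisfiable in the structure is satisfiable in it. Besides \L o\'s's theorem we need two facts from model theory, both valid for signatures of any size.
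\begin{enumerate}[({M}1)]
\item If each finite subset of a set of formulas is satisfiable in some member of a class of structures, then the whole set is satisfiable in an ultraproduct of members of the class \cite[Corollary 4.1.11]{ck}.
\item Every structure has an $\omega$-saturated ultrapower \cite[Theorems 6.1.4 and 6.1.8]{ck}.
\end{enumerate}

Throughout this section $\cS$ is a subclass of $\Sigma_\Phi$ that is closed under ultraproducts, and each algebra in $\cS^+=\{P^+_\Omega:P\in\cS\}$ is assumed to be $\Omega$-complete. For a normal $\Omega$-lattice $\A$, an \emph{$\A$-model} is a structure $(P,h)$ in which $P\in\cS$ and $h\colon\A\to P^+_\Omega$ is a homomorphism. By \L o\'s's theorem and the sentences just listed, any ultraproduct of $\A$-models is an $\A$-model.

\begin{lemma}\label{saturated}
If $(P,h)$ is an $\omega$-saturated $\A$-model, then $h$ is tight.
\end{lemma}

\begin{proof}
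By \eqref{points} we may take $M=\{m_y:y\in Y\}$ and $J=\{j_x:x\in X\}$.

For (T1), suppose that $f(h\vec a)\not\sub m_y$ for all $\vec a\in\vec F$. Consider the following conditions on $\vec x\in X^n$:
\[
x_i\in h(a)\quad(i<n,\ a\in F_i),\qquad\qquad f(j_{\vec x})\not\sub m_y.
\]
They are first-order by \eqref{relations}, and $y$ is their only parameter. Since filters are closed under finite meets, any finitely many conditions of the first kind follow from $\vec x\in h\vec a$ for a single $\vec a\in\vec F$. By \eqref{complete} and \eqref{points},
\[\textstyle
\join\{f(j_{\vec x}):\vec x\in h\vec a\}=f(h\vec a)\not\sub m_y,
\]
so some $\vec x\in h\vec a$ satisfies the last condition too. By saturation there is an $\vec x$ satisfying all the conditions. It has $j_{x_i}\sub\meet h[F_i]$ for each $i$, and therefore $f(\meet h[\vec F])\not\sub m_y$.

For (T2), suppose that $j_x\not\sub g(h\vec a)$ for all $\vec a\in\vec I$, and use the conditions
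\[
y_i\in\rho\,h(a)\quad(i<n,\ a\in I_i),\qquad\qquad j_x\not\sub g(m_{\vec y})
\]
on $\vec y\in Y^n$. These are finitely satisfiable, because ideals are closed under finite joins and $g(h\vec a)=\meet\{g(m_{\vec y}):\vec y\in\rho\,h\vec a\}$. A solution has $\join h[I_i]\sub m_{y_i}$ for each $i$, and therefore $j_x\not\sub g(\join h[\vec I])$.
\end{proof}

\begin{theorem}\label{products}
If $\A$ is a subalgebra of a direct product of members of $\cS^+$, then $\A^\sigma$ is embeddable in a direct product of members of $\cS^+$.
\end{theorem}

\begin{proof}
Given $u\not\le u'$ in $\A^\sigma$, it suffices to find a homomorphism $\eta$ from $\A^\sigma$ to a member of $\cS^+$ with $\eta(u)\not\sub\eta(u')$. The product of these maps, one for each such pair, is then an embedding.

By density there are a filter $F$ and an ideal $I$ of $\A$ with $\meet F\le u$, $u'\le\join I$ and $\meet F\not\le\join I$. Consider the following first-order conditions on points $x\in X$ and $y\in Y$ of an $\A$-model:
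\begin{equation}\label{separate}
x\in h(a)\quad(a\in F),\qquad y\in\rho\,h(b)\quad(b\in I),\qquad\text{not }xRy.
\end{equation}
Any finitely many of them follow from the conditions for a single $a\in F$ and a single $b\in I$, together with the last one. As $a\not\le b$, one of the projections $h\colon\A\to P^+_\Omega$ has $h(a)\not\sub h(b)=\lambda\rho\,h(b)$. This means precisely that those three conditions are satisfiable in the $\A$-model $(P,h)$.

By (M1) and (M2), therefore, all of \eqref{separate} holds of some points $x,y$ in some $\omega$-saturated $\A$-model $(P,h)$. Lemmas \ref{saturated} and \ref{extension} extend this $h$ to a homomorphism $\eta\colon\A^\sigma\to P^+_\Omega$ that preserves all joins and meets. Then
\[\textstyle
x\in\meet h[F]\sub\eta(u),\qquad \eta(u')\sub\join h[I]\sub m_y,\qquad x\notin m_y,
\]
so $\eta(u)\not\sub\eta(u')$.
\end{proof}

\section{Canonicity of the generated variety}

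We can now prove Goldblatt's theorem.

\begin{theorem}\label{main}
Let $\cS$ be a subclass of\/ $\Sigma_\Phi$ that is closed under ultraproducts. Suppose that in $P^+_\Omega$, for each $P\in\cS$, the operations of $\Lambda$ are complete normal operators and those of $\Upsilon$ are complete normal dual operators. Then the variety $\V$ generated by $\{P^+_\Omega:P\in\cS\}$ is closed under canonical extensions.
\end{theorem}

\begin{proof}
Since $\V=\mathbf{HSP}\,\cS^+$, any $\LL\in\V$ is a homomorphic image of a subalgebra $\A$ of a direct product of members of $\cS^+$. Theorem \ref{products} gives $\A^\sigma\in\V$, and then Corollary \ref{images} gives $\LL^\sigma\in\V$.
\end{proof}

In \cite[Theorem 5.1]{source} the hypotheses on ultraproducts and operators are imposed on the whole of $\Sigma_\Phi$ as well, so that statement is included in Theorem \ref{main}.

We close by noting that the argument also yields the other principal result of that paper, the embedding of $(P^+_\Omega)^\sigma$ in $(P^U)^+_\Omega$ for some ultrapower $P^U$ \cite[Theorem 4.4]{source}. Take $\A=P^+_\Omega$ with $P\in\cS$, and let $(P^U,h)$ be an $\omega$-saturated ultrapower of the $\A$-model $(P,\mathrm{id})$. For each disjoint filter and ideal of $\A$, the conditions \eqref{separate} are finitely satisfiable in $(P,\mathrm{id})$, and so are satisfiable in $(P^U,h)$. Hence this one model serves for all pairs $u\not\le u'$ in the proof of Theorem \ref{products}, and the extension of $h$ to $\A^\sigma$ is injective.

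\end{document}
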